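\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}

\title{Short proofs of a spectral gap bound and of a vanishing theorem
for random neighborhood complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shukla and Yogeshwaran (2020) \cite{SY} proved a recursive lower bound on the
spectral gaps of an arbitrary simplicial complex, and deduced a vanishing theorem
for the cohomology of the neighborhood complex of a random graph. We prove both
theorems directly by coning from a vertex. The spectral bound follows, with
smaller constants, from expanding one square. The vanishing theorem follows from
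one union bound and needs no spectral theory. Its new proof also gives
$k$-connectivity, and settles a conjecture of Zhan, Huang and Zhou (2025)
\cite{ZHZ}.
\end{abstract}

\section{Introduction}

For a graph $G$ on $n$ vertices, write $\lambda_2(G)$ for the {\it spectral gap},
that is, the second smallest eigenvalue of the unnormalized Laplacian. Filling in
every clique of $G$ with a simplex produces the {\it clique complex} of $G$. By
$\widetilde H^k$ we mean reduced cohomology over $\bR$. Aharoni, Berger and
Meshulam found the following link between these notions.

\begin{thm}[{\cite[Theorem 1.2]{ABM}}]\label{t:abm}
The clique complex $X$ of an $n$-vertex graph $G$ with
$\lambda_2(G)>\frac{kn}{k+1}$ satisfies $\widetilde H^k(X)=0$.
\end{thm}

Their method descends from that of Garland \cite{G}, and was carried over by Lew
\cite{Lew} to complexes without large missing faces. Shukla and Yogeshwaran
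\cite{SY} extended it to all complexes, at the price of an error term that
counts non-simplices. They used the extension to sharpen a theorem of Kahle
\cite{K} on random neighborhood complexes. Zhan, Huang and Zhou \cite{ZHZ} later
reproved and refined this application by matrix methods. Most recently, Bartmann
and Keller \cite{BK} obtained a different extension of Theorem \ref{t:abm} by
comparing a complex with the full simplex on its vertices.

We give short proofs of the two main results of \cite{SY}, the general spectral
bound and the theorem on random complexes, each in a stronger form (Theorems
\ref{t:general} and \ref{t:main}). Neither proof depends on the other, and no
result of the papers just mentioned is used.

After fixing notation in Section \ref{s:notation}, we state the results and
compare their proofs with earlier ones in Sections \ref{s:spectral} and
\ref{s:random}. Section \ref{s:prel} sets out our conventions for cochains, and
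Section \ref{s:proofs} gives the proofs.

\subsection{Notation}\label{s:notation}

Throughout, $X$ is a simplicial complex with vertex set $V$, where $|V|=n$. Its
$1$-skeleton is $G_X$, and its set of $k$-simplices is $X(k)$. When
$X(k)\neq\emptyset$, the least eigenvalue of the reduced Laplacian $\Delta_k$ is
denoted by $\mu_k(X)$; in particular $\mu_0(X)=\lambda_2(G_X)$.

A {\it facet} of a set $\tau\subseteq V$ is a subset obtained by deleting one
vertex. Whether or not $\tau$ is a simplex, put
\[
f(\tau):=\text{the number of facets of $\tau$ that belong to $X$}.
\]
For $2\le j\le k+1$, let
\begin{equation}\label{e:D}
D_k(X,j):=\max_{\sigma\in X(k)}
\bigl|\{\tau\subseteq V \mid \sigma \text{ is a facet of } \tau,\
\tau\notin X,\ f(\tau)=j+1\}\bigr|.
\end{equation}

\begin{rmk}
This is the parameter $D_k(X,j)$ of \cite{SY}. There one counts the vertices $u$
outside the link of $\sigma$ that lie in the links of exactly $j$ facets of
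$\sigma$. A vertex of $\sigma$ lies in just one such link, so $j\ge2$ forces
$u\notin\sigma$. The condition then says that $\tau=\sigma\cup\{u\}$ is not in
$X$ and has exactly $j$ facets in $X$ besides $\sigma$.
\end{rmk}

\subsection{Spectral gap and cohomology}\label{s:spectral}

Theorem \ref{t:abm} is obtained in \cite{ABM} by iterating the inequality
$k\mu_k(X)\ge(k+1)\mu_{k-1}(X)-n$ for clique complexes. For a general complex we
prove the following.

\begin{thm}\label{t:general}
If $X$ is a simplicial complex and $1\le k\le\dim X$, then
\[
k\mu_k(X)\ \ge\ (k+1)\mu_{k-1}(X)-n-\sum_{j=2}^{k+1}(j^2-1)\,D_k(X,j).
\]
\end{thm}

The bound of Shukla and Yogeshwaran \cite[Theorem 1.6]{SY} is the same
inequality with $k(k+1)+j$ in place of $j^2-1$. It follows from Theorem
\ref{t:general}, since $j(j-1)\le k(k+1)$. Iteration gives a vanishing criterion.

\begin{cor}\label{c:general}
Let $1\le k\le\dim X$, and suppose that every clique of $G_X$ with at most $k+1$
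vertices belongs to $X$. Then $\widetilde H^k(X)=0$ provided that
\[
\lambda_2(G_X)>\frac{kn}{k+1}+\frac{k+2}{k+1}\,D_k(X,k+1).
\]
\end{cor}

This contains Theorem \ref{t:abm}, and also \cite[Corollary 1.7]{SY}, where the
coefficient of $D_k(X,k+1)$ is $k+1$. The smaller coefficient was already known;
see \cite{ZHZ} or \cite[Corollary 1.5]{SY}.

As in \cite{ABM} and \cite{SY}, we test $\Delta_{k-1}$ on the localizations
$\phi_u$ of an eigenvector $\phi$ of $\Delta_k$. The proof in \cite{SY} writes
out the resulting forms as sums of products $\phi(\sigma)\phi(\sigma')$, and then
bounds the diagonal and off-diagonal parts by separate counting arguments. We
keep each value of the coboundary intact, so that no off-diagonal part arises.

The closest earlier work here is that of Bartmann and Keller \cite{BK} (see also
\cite{COW}), who extend cochains by zero and weight a non-simplex according to
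$f(\tau)$. The identity \eqref{e:key} below is not new: it can be assembled from
their Lemmas 2.1 and 3.1 and the proof of their Lemma 4.4. That route passes
through the Laplacian of the full simplex and compares error operators in two
consecutive dimensions. We reach the identity directly, by squaring the cone
formula \eqref{e:cone}, and observe that Cauchy--Schwarz turns it into Theorem
\ref{t:general}. The bound of \cite{SY} is not derived in \cite{BK}. The
recursive lower bound \cite[Theorem 4.1]{BK} depends instead on the largest value
of $f$ on non-simplices of size $k+2$, and does not involve $\mu_k(X)$ when that
value is $k+2$.

\subsection{Neighborhood complex of a random graph}\label{s:random}

In Lov\'asz's {\it neighborhood complex} $\N(G)$ \cite{L}, a set of vertices is a
simplex when some vertex of $G$ is adjacent to all of its members. We take for
$G$ the random graph $G(n,p)$, in which each pair of vertices is joined
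independently with probability $p=p(n)$. An event holds {\it w.h.p.} if its
probability tends to $1$ as $n\to\infty$. A nonempty complex is
{\it $k$-connected} if every map into it from a sphere of dimension at most $k$
is null-homotopic.

Kahle \cite[Theorem 2.1]{K} showed that $\N(G(n,p))$ is $k$-connected w.h.p.\ if
\[
M_k:=\binom{n}{k+2}(1-p^{k+2})^{n-k-2}
\]
tends to $0$, since the $(k+1)$-skeleton is then complete w.h.p. Shukla and
Yogeshwaran \cite[Theorem 1.8]{SY} proved that the real cohomology still vanishes
w.h.p.\ in all degrees $i\le k$ when
\begin{equation}\label{e:p}
p=\Bigl(\frac{(k+1)\log n+c_n}{n}\Bigr)^{\frac1{k+2}},\qquad c_n\to\infty.
\end{equation}
Their theorem is included in the next one.

\begin{thm}\label{t:main}
Let $k\ge1$, $n>k+2$ and $0\le p\le1$. With probability at least
\[
1-\binom{n-1}{k+1}(1-p^{k+2})^{n-k-2},
\]
the complex $\N(G(n,p))$ is $k$-connected and $\widetilde H^i(\N(G(n,p)))=0$ for
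all $i\le k$. In particular, both conclusions hold w.h.p.\ when $k$ is fixed and
$p$ satisfies \eqref{e:p}.
\end{thm}

The argument in \cite{SY} requires the general spectral bound, the Hodge theorem
and two first moment estimates. The one in \cite{ZHZ} also goes through the Hodge
theorem, and gets its eigenvalue bound from additive compound matrices and the
theorems of Cauchy, Weyl and Ger\v{s}gorin. Our proof is Kahle's union bound,
restricted to the sets that contain one fixed vertex. Placing a subcomplex inside
the star of a vertex is a standard way to prove connectivity; see for example
Barmak \cite{B}. The point here is that a single star holds the whole
$k$-skeleton.

For $k\ge s\ge1$ and $M_k=o(n^s)$, Zhan, Huang and Zhou \cite[Theorem 1.9]{ZHZ}
showed that w.h.p.\ $\N(G(n,p))$ is $(k-s)$-connected and has no integral
cohomology in degree $k-s+1$. They conjectured the following stronger statement
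\cite[Conjecture 4.1]{ZHZ}, which comes out of the same proof.

\begin{prop}\label{p:ZHZ}
Fix $k\ge s\ge1$. If $M_k=o(n^s)$, then $\N(G(n,p))$ is $(k-s+1)$-connected
w.h.p.
\end{prop}

We do not consider the separate question of non-vanishing of cohomology, which is
the subject of \cite[Proposition 1.9]{SY}.

\section{Preliminaries}\label{s:prel}

For $k\ge-1$, a {\it $k$-cochain} is an alternating function
$\phi:V^{k+1}\to\bR$. It vanishes on tuples with a repeated vertex, and for
$k=-1$ it is a real number. We set
$\langle\phi,\psi\rangle=\sum_\sigma\phi(\sigma)\psi(\sigma)$, where $\sigma$
runs over the $(k+1)$-subsets of $V$, each taken in one arbitrary order. The
{\it localization} of $\phi$ at $u\in V$ is the $(k-1)$-cochain
$\phi_u(\eta):=\phi(u\eta)$, where $u\eta$ is the tuple $\eta$ with $u$ placed in
front. The coboundary $d$ and its adjoint $\partial$ are given by the usual
formulas
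\[
d\phi(v_0,\dots,v_{k+1})
=\sum_{i=0}^{k+1}(-1)^i\phi(v_0,\dots,\widehat{v_i},\dots,v_{k+1}),
\qquad \partial\phi=\sum_{u\in V}\phi_u .
\]
Separating the term $i=0$ from the others gives the classical {\it cone formula}
\begin{equation}\label{e:cone}
d(\phi_u)(\sigma)=\phi(\sigma)-d\phi(u\sigma).
\end{equation}
For $k\ge1$ we also have, as in \cite{ABM},
\begin{equation}\label{e:count}
\sum_{u\in V}\|\phi_u\|^2=(k+1)\|\phi\|^2,\qquad
\sum_{u\in V}\|\partial(\phi_u)\|^2=k\|\partial\phi\|^2 .
\end{equation}
The first equality counts each set once for each of its vertices. The second is
the first applied to $\partial\phi$, because $\phi(uv\eta)=-\phi(vu\eta)$ gives
$\partial(\phi_u)=-(\partial\phi)_u$.

Let $C^k(X)$ be the space of $k$-cochains that vanish outside $X$. Since $X$ is
closed under taking subsets, localization maps $C^k(X)$ into $C^{k-1}(X)$, and
hence so does $\partial$. The coboundary of $X$ is the map
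$\delta:C^k(X)\to C^{k+1}(X)$ for which $\delta\phi$ agrees with $d\phi$ on
$X(k+1)$. Its adjoint is $\partial$, and its cohomology is $\widetilde H^*(X)$.
The {\it reduced Laplacian} on $C^k(X)$ is
$\Delta_k=\partial\delta+\delta\partial$, so that
\begin{equation}\label{e:form}
\langle\Delta_k\phi,\phi\rangle=\|\delta\phi\|^2+\|\partial\phi\|^2
\ \ge\ \mu_k(X)\|\phi\|^2\qquad(\phi\in C^k(X)).
\end{equation}

Two textbook facts will be quoted. The first is needed for Corollary
\ref{c:general}, and the second for the statements about connectivity. Neither is
needed to recover the two theorems of \cite{SY}.

\begin{prop}[Hodge theorem \cite{E}]\label{p:hodge}
The spaces $\widetilde H^k(X)$ and $\ker\Delta_k$ are isomorphic.
\end{prop}

\begin{prop}[{Cellular approximation \cite[Theorem 4.8]{H}}]\label{p:cell}
Every map from the $i$-sphere to $X$ is homotopic to a map into the $i$-skeleton
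of $X$.
\end{prop}

\section{Proofs}\label{s:proofs}

\subsection{Proofs of the results in Section \ref{s:spectral}}

\begin{proof}[Proof of Theorem \ref{t:general}]
Let $\phi\in C^k(X)$ be a unit eigenvector of $\Delta_k$ for $\mu_k(X)$. Below,
$\tau$ ranges over all $(k+2)$-subsets of $V$. Squaring \eqref{e:cone} and
summing gives
\begin{align*}
\sum_{u\in V}\|\delta(\phi_u)\|^2
&=\sum_{u\in V}\sum_{\sigma\in X(k)}\bigl(\phi(\sigma)-d\phi(u\sigma)\bigr)^2\\
&=n-2\langle\phi,\partial d\phi\rangle+\sum_\tau f(\tau)\,d\phi(\tau)^2\\
&=n+\sum_\tau\bigl(f(\tau)-2\bigr)\,d\phi(\tau)^2 .
\end{align*}
The second line holds because $\phi$ vanishes outside $X$, and $\tau$ arises as
$\sigma\cup\{u\}$ with $\sigma\in X(k)$ in exactly $f(\tau)$ ways. The third holds
because $\langle\phi,\partial d\phi\rangle=\|d\phi\|^2$.

A simplex $\tau\in X$ has $f(\tau)-2=k$, so the simplices contribute
$k\|\delta\phi\|^2$ to the last sum. Adding the second equality of
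\eqref{e:count}, we get
\begin{equation}\label{e:key}
\sum_{u\in V}\langle\Delta_{k-1}\phi_u,\phi_u\rangle
=n+k\mu_k(X)+\sum_{\tau\notin X}\bigl(f(\tau)-2\bigr)\,d\phi(\tau)^2 .
\end{equation}
The left side is at least $(k+1)\mu_{k-1}(X)$, by \eqref{e:form} and
\eqref{e:count}. On the right, the terms with $f(\tau)\le2$ are nonpositive. If
$f(\tau)=j+1\ge3$, then $d\phi(\tau)$ is a signed sum of $j+1$ values of $\phi$,
and Cauchy--Schwarz gives
\[
\bigl(f(\tau)-2\bigr)\,d\phi(\tau)^2
\le(j-1)(j+1)\sum_{\sigma\in X(k),\ \sigma\subset\tau}\phi(\sigma)^2 .
\]
By \eqref{e:D}, each $\sigma\in X(k)$ lies in at most $D_k(X,j)$ such sets
$\tau\notin X$. As $\|\phi\|=1$, the last sum in \eqref{e:key} is at most
$\sum_{j=2}^{k+1}(j^2-1)D_k(X,j)$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:general}]
A set $\tau$ with $f(\tau)\ge3$ is a clique of $G_X$, since any pair of its
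vertices lies in all but two of its facets. By hypothesis, such a set belongs to
$X$ if $|\tau|\le k+1$, and has all its facets in $X$ if $|\tau|=k+2$. So among
the numbers $D_i(X,j)$ with $i\le k$, only $D:=D_k(X,k+1)$ can be nonzero.

Put $\nu_i=(n-\mu_i(X))/(i+1)$. Theorem \ref{t:general} now says that
$\nu_i\le\nu_{i-1}$ for $1\le i<k$, and that
$\nu_k\le\nu_{k-1}+\frac{k+2}{k+1}D$. Therefore
\[
\nu_k\le n-\lambda_2(G_X)+\frac{k+2}{k+1}D<\frac{n}{k+1}.
\]
Thus $\mu_k(X)>0$, and Proposition \ref{p:hodge} applies.
\end{proof}

\begin{rmk}
The remaining spectral bound, \cite[Theorem 1.4]{SY}, already has a short proof,
which we recall for completeness. Let $X'$ be a subcomplex of $X$, each of whose
$k$-simplices lies in at most $S$ members of $X(k+1)\setminus X'(k+1)$. The bound
is $\mu_k(X')\ge\mu_k(X)-(k+2)S$. If $\phi\in C^k(X')$ is a unit eigenvector for
$\mu_k(X')$, then \eqref{e:form} and Cauchy--Schwarz give
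\[
\mu_k(X)\le\mu_k(X')+\sum_{\tau\in X(k+1)\setminus X'(k+1)}d\phi(\tau)^2
\le\mu_k(X')+(k+2)S .
\]
\end{rmk}

\subsection{Proofs of the results in Section \ref{s:random}}

Write $X=\N(G(n,p))$.

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix a vertex $v$ of the graph. A given $(k+2)$-set has no common neighbor with
probability $(1-p^{k+2})^{n-k-2}$, since each of the other vertices is a common
neighbor independently with probability $p^{k+2}$. Hence every $(k+2)$-set
containing $v$ belongs to $X$, except with probability at most
\[
\binom{n-1}{k+1}(1-p^{k+2})^{n-k-2}\ \le\ n^{k+1}e^{k+2-np^{k+2}} .
\]
Under \eqref{e:p}, the right side equals $e^{k+2-c_n}$ and tends to $0$.

Suppose that all these sets belong to $X$. Then $\sigma\cup\{v\}\in X$ whenever
$|\sigma|\le k+1$. Let $0\le i\le k$, and let $\phi\in C^i(X)$ satisfy
$\delta\phi=0$. For $\sigma\in X(i)$, the tuple $v\sigma$ either repeats a vertex
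or is a simplex of $X$, so $d\phi(v\sigma)=0$. Now \eqref{e:cone} gives
$\phi=\delta(\phi_v)$, and therefore $\widetilde H^i(X)=0$.

Moreover, the $k$-skeleton of $X$ lies in the star
$\{\sigma\mid\sigma\cup\{v\}\in X\}$, which is a cone and hence contractible. By
Proposition \ref{p:cell}, $X$ is $k$-connected.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ZHZ}]
Fix a set $A$ of $s$ vertices and a vertex $v\in A$. The probability that some
$(k+2)$-set containing $A$ is not in $X$ is at most
\[
\binom{n-s}{k+2-s}(1-p^{k+2})^{n-k-2}=O(n^{-s}M_k)=o(1).
\]
So w.h.p.\ $\sigma\cup A\in X$ whenever $|\sigma|\le k-s+2$. The
$(k-s+1)$-skeleton of $X$ then lies in the star of $v$, and Proposition
\ref{p:cell} finishes the proof as before.
\end{proof}

\end{document}
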